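# Pairs of shtukas and the local Langlands parametrization in equal characteristic

Claude

*Autonomous unpublished manuscript*

Let $K=k((\varpi))$, with $k$ finite of characteristic $p$, and let $W_K$ be its Weil group. Fix a prime $\ell\neq p$, a finite extension $E$ of $\mathbb Q_\ell$ with uniformizer $\lambda$, and a square root of $|k|$ in $E$. Let $G$ be a split connected reductive group, regarded as defined over $\mathbb F_p$, with dual group $\widehat G$ over $\mathcal O_E$.

Irreducible representations of $G(K)$ are smooth, have coefficients in $\overline{\mathbb Q}_\ell$, and are defined over a finite extension of $E$. Such a representation is *integral* if its invariants under the open pro-$p$ subgroups carry compatible lattices stable under the integral Hecke algebras. A *parameter* of a topological group is a conjugacy class of continuous semisimple homomorphisms to $\widehat G(\overline{\mathbb Q}_\ell)$ defined over a finite extension of $E$.

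A *global datum* consists of a smooth projective geometrically connected curve $X/\mathbb F_q$ with function field $F$, a place $v$ of some degree $d$, an isomorphism $F_v\simeq K$, an embedding $\overline F\subset\overline K$, and a square root of $q$ whose $d$-th power is the chosen $\sqrt{|k|}$. Put $[G]=G(F)\backslash G(\mathbb A)$. Given a level and a cocompact lattice $\Xi\subset Z_G(F)\backslash Z_G(\mathbb A)$, V. Lafforgue [L] decomposes the cusp forms on $[G]/\Xi$ as $\bigoplus_\sigma\mathfrak H_\sigma$, where $\sigma$ runs over parameters of $\mathrm{Gal}(\overline F/F)$.

This article gives a simpler proof of the following theorem of Genestier and Lafforgue [GL, Théorème 0.1].

**Theorem 0.1.** *There is a unique map $\pi\mapsto\sigma_\pi$, from isomorphism classes of integral irreducible representations of $G(K)$ to parameters of $\mathrm{Gal}(\overline K/K)$, with the following two properties.*

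*a) The parameter $\sigma_\pi$ is an algebraic function, in the sense of §1, of the character of the Bernstein centre on $\pi$.*

*b) For every global datum and every irreducible $\pi=\bigotimes\pi_w$ contributing to $\mathfrak H_\sigma$, the parameter $\sigma_{\pi_v}$ is the semisimplification of $\sigma|_{\mathrm{Gal}(\overline K/K)}$.*

*This map has a unique extension satisfying a) to all irreducible representations, with values in parameters of $W_K$. The extension has two further properties.*

*c) Let $P$ be a parabolic subgroup with Levi quotient $M$, and $\pi_M$ an irreducible representation of $M(K)$. Every irreducible subquotient of the normalized induction of $\pi_M$ has as parameter the composite of $\sigma_{\pi_M}$ with $\widehat M\to\widehat G$.*

*d) Let $\Upsilon:G\to G'$ be a $K$-morphism of split reductive groups with normal image, and with dual ${}^L\Upsilon:\widehat{G'}\to\widehat G$. For an irreducible representation $\pi$ of $G'(K)$, the representation $\pi\circ\Upsilon$ has parameter ${}^L\Upsilon\circ\sigma_\pi$.*

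For $GL_r$ the result goes back to [LRS] and [LL]. Two kinds of proof exist in general. The one in [GL] composes cohomological correspondences between stacks of restricted shtukas, using nearby cycles over a general base [O], [EX]. The other starts from the construction of Fargues and Scholze [FS], which Li-Huerta compares with the global one, first by uniformization [LH1] and then by an analogue of Igusa stacks [LH2].

**Remark 0.2.** In d), the representation $\pi\circ\Upsilon$ need not be irreducible. The assertion means that the elements of Theorem 1.1 act on all of it by the scalars attached to ${}^L\Upsilon\circ\sigma_\pi$. The whole Bernstein centre need not act by scalars, as $SL_2\subset GL_2$ shows.

The proof below restricts global cohomology classes to a bounded piece of an affine Deligne–Lusztig variety, and follows these restrictions through an excursion operator. Two curves are compared directly, on the stack of pairs of shtukas that are isomorphic near $v$. The global results required are ones already used in [GL]. Beyond them, the cohomological tools are smooth and proper base change and a general theorem on sheaves over valuation rings [HS].

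In particular, no analytic geometry is needed. Nor do we need the partial Frobenius morphisms of restricted shtukas, Orgogozo's modification and the study of flags in it, Gabber's theorem on successive specializations, the local Drinfeld lemma, or the calculus of cohomological correspondences. The argument also shows directly that the central elements lie in the uncompleted Bernstein centre.

Several ideas are borrowed. The reduction to a convolution formula, the use of Poincaré series, and the central idea of moving the legs by partial Frobenius until their valuations increase rapidly are those of [GL]. Lemma 2.1 plays the role of their smoothness theorem for restricted shtukas, and its proof is the usual Serre–Tate argument (compare [AH, Theorem 5.10]). The map in §3 is the special fibre of the uniformization map used in [LH1].

## 1. Reformulation in the Bernstein centre and reduction to a convolution formula

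For $m\ge1$ let $U_m$ be the kernel of $G(\mathcal O_K)\to G(\mathcal O_K/\varpi^m)$. A finitely supported function $\mathfrak z$ on $G(K)/U_m$ acts on $U_m$-fixed vectors by $\sum_g\mathfrak z(g)g$. On automorphic functions this reads
$$(\mathfrak z\Phi)(x)=\sum_{g\in G(K)/U_m}\mathfrak z(g)\Phi(xg).$$
The left $U_m$-invariant $\mathfrak z$ form the Hecke algebra. The inverse limit over $m$ of the centres of these algebras is denoted $\mathfrak Z$ for coefficients in $\overline{\mathbb Q}_\ell$, and $\mathfrak Z_{\mathcal O_E}$ for coefficients in $\mathcal O_E$. Completing $\ell$-adically before taking the limit gives $\widehat{\mathfrak Z}_{\mathcal O_E}$.

A *triple* $(I,f,\gamma)$ consists of a finite set $I$, a function $f$ on the coarse quotient $\widehat G\backslash\widehat G^I/\widehat G$ defined over $\mathcal O_E$, and $\gamma\in W_K^I$. Write $f(\sigma(\gamma))$ for $f((\sigma(\gamma_i))_i)$. Condition a) means that, for each triple, the function $\pi\mapsto f(\sigma_\pi(\gamma))$ is given by an element of $\widehat{\mathfrak Z}_{\mathcal O_E}$ in the integral case, and of $\mathfrak Z$ in the general case.

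We use the following global results. The definition of the operators is recalled in §5.

**(G1)** ([L, §11 and Proposition 13.1], [X1, §3].) The excursion operators $S_{I,f,\gamma}$ act on the compactly supported functions of any given level on $[G]/\Xi$. They are linear in $f$ and commute with Hecke operators and change of level. They preserve the cusp forms, on which they depend continuously on $\gamma$. If $\sqrt q\in E$, they preserve the $\mathcal O_E$-valued cusp forms. On $\mathfrak H_\sigma$ the only eigenvalue of $S_{I,f,\gamma}$ is $f(\sigma(\gamma))$.

**(G2)** ([X1, §4].) Let $P=MR$ be a parabolic subgroup with unipotent radical $R$, and let $\Phi$ have compact support. The normalized constant term
$$\Phi_P(y)=\delta_P(y)^{-1/2}\int_{[R]}\Phi(ry)\,dr,\qquad y\in[M],$$
has compact support in each degree. The excursion operators of $M$ act on such functions degree by degree, and $(S^G_{I,f,\gamma}\Phi)_P=S^M_{I,f|\widehat M^I,\gamma}\,\Phi_P$.

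**(G3)** ([L, Proposition 12.5].) If $\Upsilon$ is as in d), is defined over $F$, and sends $\Xi$ into $\Xi'$, then pull-back of cusp forms by $\Upsilon$ sends $\mathfrak H_\sigma$ into $\mathfrak H_{{}^L\Upsilon\circ\sigma}$.

Statements about compactly supported functions or cohomology classes also hold with $\Xi=1$. Indeed, a bounded range of degrees is unaffected by division by a sufficiently sparse lattice. Summation over $\Xi$ maps the compactly supported functions on $[G]$ onto those on $[G]/\Xi$, and commutes with all the operators.

**Theorem 1.1.** *To each triple one can attach $\mathfrak z_{I,f,\gamma}\in\mathfrak Z_{\mathcal O_E}$ so that the following hold.*

*(i) For every global datum, $\mathfrak z_{I,f,\gamma}$ acts as $S_{I,f,\gamma}$ on compactly supported automorphic functions. It acts on $\mathfrak H_\sigma$ by the scalar $f(\sigma(\gamma))$.*

*(ii) The $\mathfrak z_{I,f,\gamma}$ satisfy every polynomial relation that the numbers $f(\sigma(\gamma))$ satisfy for all homomorphisms $\sigma:W_K\to\widehat G(\overline{\mathbb Q}_\ell)$.*

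*(iii) At each level $U_m$, the element $\mathfrak z_{I,f,\gamma}$ depends continuously on $\gamma$, with locally bounded support.*

*(iv) In the situation of c), $\mathfrak z^G_{I,f,\gamma}$ acts on the induced representation by the scalar by which $\mathfrak z^M_{I,f|\widehat M^I,\gamma}$ acts on $\pi_M$.*

*(v) In the situation of d), $\mathfrak z^G_{I,f,\gamma}$ and $\mathfrak z^{G'}_{I,f\circ{}^L\Upsilon,\gamma}$ agree on every smooth representation of $G'(K)$.*

Assertion (ii) contains the relations (i)–(iii) of [GL, Théorème 1.1].

**Proof of Theorem 0.1, granting Theorem 1.1.** Let $\pi$ be irreducible. Then $\mathfrak Z_{\mathcal O_E}$ acts on it by a character $\chi$ with values in a finite extension $E'$ of $E$. For a conjugation invariant function $f$ on $\widehat G^n$, put
$$\tilde f(g_0,\dots,g_n)=f(g_0^{-1}g_1,\dots,g_0^{-1}g_n),\qquad \Theta_n(f)(\gamma)=\chi(\mathfrak z_{\{0,\dots,n\},\tilde f,(1,\gamma)}).$$
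By (ii), the $\Theta_n$ are algebra homomorphisms, compatible with reindexing the variables and with multiplying two consecutive variables. In other words they form a pseudocharacter. Every pseudocharacter of an abstract group comes from a unique conjugacy class of semisimple homomorphisms ([L, Proposition 11.7], [BHKT, Theorem 4.5]). Call this class $\sigma_\pi$. By (ii) again,
$$f(\sigma_\pi(\gamma))=\chi(\mathfrak z_{I,f,\gamma})\quad\text{for every triple.}\tag{1.1}$$

Embed $\widehat G$ in a general linear group over $\mathcal O_E$. The matrices $\sigma_\pi(\gamma)$ span a semisimple algebra, whose trace form is nondegenerate. Choose a basis $\sigma_\pi(\gamma_j)$ of this algebra. The coordinates of $\sigma_\pi(\gamma)$ in the dual basis are $\operatorname{tr}\sigma_\pi(\gamma\gamma_j)$. By (1.1) and (iii) they are continuous and $E'$-valued. So $\sigma_\pi$ is a parameter of $W_K$.

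If $\pi$ is integral, then $\chi$ has integral values. For a Frobenius element $\gamma$, the characteristic polynomials of $\sigma_\pi(\gamma)^{\pm1}$ are then integral. Hence $a\mapsto\sigma_\pi(\gamma)^a$ extends continuously to $\widehat{\mathbb Z}$, and $\sigma_\pi$ extends to the Galois group.

Equation (1.1) is a). The numbers $f(\sigma(\gamma))$ are unchanged by semisimplification and determine a semisimple $\sigma$, so b), c) and d) follow from (i), (iv) and (v). Finally, local components of cusp forms are integral, and b) prescribes the values on them of the elements in a). Both uniqueness assertions therefore follow from Lemma 1.3 below. ∎

Theorem 1.1 rests on the next proposition, which is proved in §§2–5.

**Proposition 1.2.** *Fix $m\geq1$ and a triple $(I,f,\gamma)$. There is a finitely supported $\mathfrak z:G(K)/U_m\to\overline{\mathbb Q}_\ell$ such that*
$$S_{I,f,\gamma}\Phi=\mathfrak z\Phi$$
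*for every global datum, every finite subscheme $N^v\subset X\smallsetminus v$, and every compactly supported $\Phi$ on $[G]$ of level $N^v+mv$. The support of $\mathfrak z$ is bounded in terms of $m$, $I$, $f$ and the degrees of the $\gamma_i$.*

For the rest of this section take $X=\mathbb P^1_k$ with $v$ rational. Choose a second place $v'$, and let $\Xi$ be the group of values of the central cocharacters at a uniformizer of $F_{v'}$.

**Lemma 1.3.** *Let $\Omega\subset G(K)/U_m$ be finite and let $g\in\Omega$. There is a $\mathbb Z$-valued, $U_m$-invariant cusp form $\Phi$ on $[G]/\Xi$ such that $(\mathfrak z\Phi)(1)=\mathfrak z(g)$ for every $\mathfrak z$ supported in $\Omega$.*

*Consequently, an element of $\mathfrak Z$ or $\widehat{\mathfrak Z}_{\mathcal O_E}$ that vanishes on the components at $v$ of all cusp forms is zero.*

**Proof.** Let $J$ be a pro-$p$ Iwahori subgroup of $G(F_{v'})$. As in [GR, §9], take a character $J\to\mu_p$ that is nontrivial on every simple affine root group. Its extension by zero is a cuspidal function. Indeed, every proper parabolic is $J$-conjugate to one containing the maximal torus, and the unipotent radical of the latter contains a simple affine root group. Taking the first coordinate in a basis of $\mathbb Z[\mu_p]$ that starts with $1$, we get a $\mathbb Z$-valued cuspidal function $u'$ supported on $J$, with $u'(1)=1$.

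For a compact open subgroup $U$ away from $v$ and $v'$, the series
$$\Phi(x)=\sum_{a\in G(F)\Xi}(1_{gU_m}\otimes u'\otimes 1_U)(ax)$$
is a cusp form. Since $G(F)\Xi$ is discrete, finitely many $a$ contribute for $x\in\Omega$. When $U$ is small, only $a=1$ does. This proves the first assertion.

The cusp forms are a semisimple representation of $G(K)$, so an element as in the second assertion kills them. This settles the case of $\mathfrak Z$. At level $U_m$, an element $\mathfrak z$ of $\widehat{\mathfrak Z}_{\mathcal O_E}$ is a function tending to zero at infinity. Taking $\Omega$ to contain its support modulo $\lambda^s$ gives $\mathfrak z(g)\equiv0\pmod{\lambda^s}$ for every $s$. ∎

**Proof of Theorem 1.1, granting Proposition 1.2.** By Lemma 1.3, identities between finitely supported functions can be tested on cusp forms. So (G1) shows that the function $\mathfrak z$ of Proposition 1.2 is unique, left $U_m$-invariant, central, and compatible with change of $m$. The formula $\mathfrak z(g)=(S_{I,f,\gamma}\Phi)(1)$ shows that it is $\mathcal O_E$-valued. Together with the bound on the support, this formula also gives (iii).

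The centre acts semisimply on cusp forms, so (G1) gives (i). Assertion (ii) follows from (i) and Lemma 1.3.

For (v), given $m'$, choose $m$ with $\Upsilon(U_m)\subset U'_{m'}$. We must prove
$$\Upsilon_*\mathfrak z^G_{I,f,\gamma}=\mathfrak z^{G'}_{I,f\circ{}^L\Upsilon,\gamma}$$
as functions on $G'(K)/U'_{m'}$. The left side does not change if $\Upsilon$ is conjugated by an element of $G'_{\rm ad}(K)$ close to $1$. By matching pinnings, some $G'_{\rm ad}(K)$-conjugate of $\Upsilon$ is defined over $\mathbb F_p$. As $G'_{\rm ad}(F)$ is dense in $G'_{\rm ad}(K)$, we may assume that $\Upsilon$ is defined over $F$. Now apply either side to a cusp form $\Phi\in\mathfrak H_\sigma$ on $G'$ and evaluate at $1$. By (G3) and (i), both give $f({}^L\Upsilon\sigma(\gamma))\Phi(1)$. Lemma 1.3 concludes.

For (iv) we may assume that $P=MR$ is standard. Write $\mathfrak z^G$ and $\mathfrak z^M$ for the two elements. For a finitely supported $u$ on $G(K)/U_m$, put
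$$u^P(y)=\delta_P(y)^{-1/2}\int_{R(K)}u(ry)\,dr,\qquad \Phi_u(x)=\sum_{a\in G(F)}(u\otimes1_{U^v})(ax),$$
where $U^v$ is the principal congruence subgroup of level $N^v$ away from $v$. Unfolding writes $(\Phi_u)_P(y)$ as a sum over $a\in G(F)/R(F)$.

Choose a vector $e$ with stabilizer $R$ in a representation of $G$, and let $y$ lie in a fixed compact subset of $M(K)$. If $a$ contributes, then $ae-e$ has a bounded pole at $v$, has no other pole, and vanishes on $N^v$. For $N^v$ of large degree this forces $a\in R(F)$. Thus $(\Phi_u)_P$ equals $u^P$ on that compact set, up to a nonzero constant independent of $u$.

Apply this to $u$ and to $\mathfrak z^Gu$. Since $\mathfrak z^G\Phi_u=\Phi_{\mathfrak z^Gu}$, (G2) and (i) give $(\mathfrak z^Gu)^P(1)=(\mathfrak z^Mu^P)(1)$. Equivalently,
$$(\mathfrak z^G\varphi)(1)=\big(\mathfrak z^M(\delta_P^{-1/2}\varphi|_{M(K)})\big)(1)$$
for every finitely supported $\varphi$ on $R(K)\backslash G(K)/U_m$. Each side involves finitely many values of $\varphi$, so the identity holds for all $\varphi$, even vector-valued. For $\varphi$ in the induced representation it says $(\mathfrak z^G\varphi)(1)=\mathfrak z^M(\varphi(1))$. Applying this to all translates of $\varphi$ proves (iv). ∎

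## 2. Pairs of shtukas with the same germ

Fix $m$, and let $I=\{1,\dots,n\}$ with $n\ge1$; the case of empty $I$ is trivial. By linearity we may suppose that $f(g)=\langle\xi,gw\rangle$, where $W=\boxtimes_iW_i$ is a representation of $\widehat G^I$ on a finite free $\mathcal O_E$-module and $w\in W$, $\xi\in W^*$ are diagonally invariant. We enlarge $E$ as needed to contain $\sqrt q$.

Fix an embedding $G\subset SL_\nu$. A modification of $G$-torsors is *bounded by* a divisor if it and its inverse have poles bounded by that divisor on the associated vector bundles. Choose $c$ such that the Satake sheaf of each $W_i$ is supported on modifications with poles of order at most $c$.

A *base* is a local $\bar k$-algebra $O$ that is a filtered union, along local maps, of complete noetherian local $\bar k$-algebras with residue field $\bar k$, together with nonzero elements $t_1,\dots,t_n$ of its maximal ideal. The notation $[1/t]$ means that all the $t_i$ are inverted. Given a global datum, the substitutions $\varpi\mapsto t_i$ define legs $y_i\in X(O)$.

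Let $\mathcal X=\mathcal X(t)$ be the stack over $O$ of shtukas
$$\phi:\mathcal E\dashrightarrow{}^\tau\mathcal E$$
of level $N^v$, with $\phi$ bounded by $c\sum y_i$. Here $\mathcal E$ is a $G$-torsor on $X\times_{\mathbb F_q}S$ and $\tau$ is the $q$-Frobenius of $S$. This is a separated Deligne–Mumford stack, locally of finite presentation [V, Proposition 2.16]. By change of level we may assume $N^v\neq\emptyset$. Automorphisms are then unipotent, so the stabilizers have order prime to $\ell$.

Let $\mathcal X^\circ\to\mathcal X[1/t]$ be the finite étale cover that adds a level structure on $mv$. It carries the Satake complex $\mathcal S$ of $W$, with coefficients in $\mathcal O_E$.

### Germs

Let $Q\in O[z]$ be monic and congruent to a power of $z$ modulo the maximal ideal. By Weierstrass division, $\varpi\mapsto z$ embeds $D_Q=\operatorname{Spec}O[z]/Q$ as a divisor in $X\times\operatorname{Spec}O$. We keep the notation $D_Q$ after base change to $S$. The divisor $c\sum y_i$ is $D_\Pi$, where $\Pi=\prod(z-t_i)^c$.

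Put $\kappa=\tau^d$. It raises coefficients to the power $|k|$ and fixes $z$. The restriction of ${}^\kappa\mathcal E$ to $D_Q$ is therefore obtained, without reference to $X$, from the restriction of $\mathcal E$ to $D_{Q(z^{|k|})}$.

For $0<j<d$, the legs of ${}^{\tau^j}\phi$ specialize to another geometric point above $v$, so they miss every $D_Q$. These modifications identify ${}^\tau\mathcal E$ with ${}^\kappa\mathcal E$ near $D_Q$. The *germ* of the shtuka is the system of all the $\mathcal E|_{D_Q}$, together with $\phi:\mathcal E\dashrightarrow{}^\kappa\mathcal E$, recorded through the maps $\Pi\phi$ of vector bundles. Isomorphisms of germs make sense between shtukas on different curves. Two constructions depend only on the germ.

* A level structure on $mv$ amounts to a trivialization on $D_{z^m}$ compatible with $\phi:\mathcal E\to{}^\kappa\mathcal E$. Indeed, Frobenius determines it on the other $d-1$ components of $mv\times S$.
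* The complex $\mathcal S$ is pulled back from the local Hecke stack, which classifies modifications on the formal neighbourhood of $D_\Pi$.

The Satake complexes on the local Hecke stack, and on its iterated versions, do not depend on $X$. For the universal legs over $k[[t_1,\dots,t_n]]$ they are relatively perverse and universally locally acyclic (ULA). They and their morphisms are therefore determined on the generic fibre [HS, Theorem 1.10], where they are external products of the Satake sheaves of the $W_i$. The convolution isomorphisms are extended from that fibre. The fusion isomorphism comes from these and the monoidal structure of the Satake equivalence.

Now take two global data, with levels, and let $\mathcal X_1,\mathcal X_2$ be their stacks over the same base. Let $\mathcal Y$ classify a point of $\mathcal X_1$, a point of $\mathcal X_2$, and an isomorphism of their germs. By the above, the pull-backs of $(\mathcal X_1^\circ,\mathcal S)$ and $(\mathcal X_2^\circ,\mathcal S)$ to $\mathcal Y$ are canonically the same pair $(\mathcal Y^\circ,\mathcal S)$.

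**Lemma 2.1.** *The stack $\mathcal Y$ is a cofiltered limit, with affine transition maps, of Deligne–Mumford stacks that are smooth over both $\mathcal X_1$ and $\mathcal X_2$.*

**Proof.** Let $A$ be an $O$-algebra and $\hat A$ the $\Pi Q$-adic completion of $A[z]$. Suppose that $g\in G(\hat A[1/\Pi])$ has $\Pi g^{\pm1}$ integral, and that $u\in G(\hat A)$ is congruent to $1$ modulo $\Pi^2Q$. Then $g^{-1}ug$ is integral and congruent to $1$ modulo $Q$. Isomorphisms of torsors lift from $D_{\Pi^2Q}$ to $\hat A$, since $G$ is smooth. By Beauville–Laszlo gluing, an isomorphism of two torsors over $D_{\Pi^2Q}$ therefore transports modifications bounded by $D_\Pi$ from one to the other, and identifies the modified torsors over $D_Q$.

Put $Q'=Q(z)Q(z^{|k|})$. Let $\mathcal Y_Q$ classify pairs of shtukas with an isomorphism $\beta:{}^\kappa\mathcal E_1\to{}^\kappa\mathcal E_2$ over $D_{\Pi^2Q'}$ such that:

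1. $\beta$ transports $\phi_1$ to $\phi_2$, and so induces $\alpha:\mathcal E_1\to\mathcal E_2$ over $D_{Q'}$;
2. ${}^\kappa\alpha=\beta$ over $D_Q$.

These are closed conditions, and $\mathcal Y_Q$ is affine and finitely presented over $\mathcal X_1\times_O\mathcal X_2$. Ordering the $Q$ by divisibility, we have $\mathcal Y=\varprojlim\mathcal Y_Q$. By symmetry it remains to prove that $\mathcal Y_Q\to\mathcal X_1$ is formally smooth.

Let $A\to A_0$ be surjective with kernel of square zero. Suppose given $(\mathcal E_1,\phi_1)$ over $A$, and $(\mathcal E_{2,0},\phi_{2,0},\beta_0)$ over $A_0$, inducing $\alpha_0$. The Frobenius of $A$ factors through $A_0$. Hence the Frobenius pull-back of an object over $A_0$ has a canonical lift to $A$, which is the Frobenius pull-back of any lift of the object.

Let $\mathcal G$ be the canonical lift of ${}^\tau\mathcal E_{2,0}$, with its level structure. Near the $D_Q$ it is identified with the canonical lift of ${}^\kappa\mathcal E_{2,0}$, because that identification uses only Frobenius pull-backs of $\phi_{2,0}$.

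By condition 2, $\beta_0$ and the canonical lift of ${}^\kappa\alpha_0$ glue over the closed subscheme
$$(D_{\Pi^2Q'})_{A_0}\cup(D_Q)_A\ \subset\ (D_{\Pi^2Q'})_A.$$
This subscheme is defined by an ideal of square zero. So the glued map extends to an isomorphism $\beta:{}^\kappa\mathcal E_1\to\mathcal G$ over $(D_{\Pi^2Q'})_A$.

Transport $\phi_1$ by $\beta$. This gives a modification $\phi_2:\mathcal E_2\dashrightarrow\mathcal G$ lifting $\phi_{2,0}$, and $\mathcal E_2$ inherits a level structure from $\mathcal G$. Since $\mathcal E_2$ lifts $\mathcal E_{2,0}$, we have ${}^\tau\mathcal E_2=\mathcal G$, so $(\mathcal E_2,\phi_2)$ is a shtuka. Since the induced $\alpha$ lifts $\alpha_0$, the map ${}^\kappa\alpha$ is the canonical lift of ${}^\kappa\alpha_0$. Thus condition 2 holds. ∎

### Partial Frobenius

We recall the construction of [L, §§3–4]. Fix $i$, and let $t'$ be obtained from $t$ by replacing $t_i$ with $t_i^{|k|}$. Let $\mathcal X'$ classify points of $\mathcal X(t)$ with a factorization
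$$\mathcal E\dashrightarrow\mathcal E'\dashrightarrow{}^\tau\mathcal E,$$
the first arrow bounded by $cy_i$ and the second by $c\sum_{j\ne i}y_j$. Define $\mathcal X''$ over $\mathcal X(t')$ in the same way, but with the $i$-th leg last. The two forgetful maps are projective.

Partial Frobenius sends the chain above to $\mathcal E'\dashrightarrow{}^\tau\mathcal E\dashrightarrow{}^\tau\mathcal E'$. If $d>1$, the $i$-th leg is now disjoint from the others. The new shtuka then factors uniquely in either order, and the operation can be repeated. After $d$ steps we obtain a universal homeomorphism $\mathrm{Fr}:\mathcal X'\to\mathcal X''$. The first step replaces $\mathcal E$ by $\mathcal E'$, and the later steps modify this torsor only away from the $D_Q$. On germs, $\mathrm{Fr}$ is therefore
$$(\mathcal E\dashrightarrow\mathcal E'\dashrightarrow{}^\kappa\mathcal E)\longmapsto(\mathcal E'\dashrightarrow{}^\kappa\mathcal E\dashrightarrow{}^\kappa\mathcal E').\tag{2.1}$$

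Let $a$ be the first forgetful map, and $b$ the composite of $\mathrm{Fr}$ with the second:
$$\mathcal X(t)\xleftarrow{\ a\ }\mathcal X'\xrightarrow{\ b\ }\mathcal X(t').\tag{2.2}$$
The two level covers have the same pull-back to $\mathcal X'$, by means of $\mathcal E\dashrightarrow\mathcal E'$.

The Satake complexes $\mathcal S'$ and $\mathcal S''$ are products of a factor for the $i$-th leg and a factor for the other legs. There is an isomorphism $\mathrm{Fr}^*\mathcal S''\simeq\mathcal S'$, given by the $|k|$-Frobenius structure on the first factor and the identity on the second. With the convolution isomorphisms it gives
$$\mathcal S\simeq Ra_*\mathcal S',\qquad\mathcal S\simeq Rb_*\mathcal S'.\tag{2.3}$$
On compactly supported cohomology, $a^*$ and $b^*$ are thus isomorphisms, and $(a^*)^{-1}b^*$ is the $d$-th power of the $i$-th partial Frobenius.

Factorizations depend only on the germ, and so does (2.1). Hence there is a diagram $\mathcal Y(t)\leftarrow\mathcal Y'\to\mathcal Y(t')$ mapping to (2.2) for both curves, in which $\mathcal Y'$ is the pull-back to $\mathcal Y(t)$ of either $\mathcal X_1'$ or $\mathcal X_2'$. The maps $a^*\mathcal S\to\mathcal S'\leftarrow b^*\mathcal S$ adjoint to (2.3) have the same pull-back to $\mathcal Y'^\circ$ from either curve. Here we use that the square roots of $q$ were chosen compatibly.

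## 3. Restriction to an affine Deligne–Lusztig variety

Identify $K$ with $k((z))$, and let $\mathrm{Gr}$ be the affine Grassmannian of $G$ over $\bar k$. For geometric points $g,g'$, let $\operatorname{dist}(g,g')$ be the least $r\geq0$ such that the matrices $z^r(g^{-1}g')^{\pm1}$ are integral. This is a metric, invariant under $\kappa$ and under left translation. Put
$$Z=\{g\in\mathrm{Gr}:\operatorname{dist}(g,\kappa g)\le nc\},\qquad Z_r=\{g\in Z:\operatorname{dist}(1,g)\le r\},$$
with their reduced structures. Each $Z_r$ is projective, and $G(K)$ acts on $Z$.

An element $x\in G(\mathbb A)$ defines a torsor on $X$ with level structure on $N^v$ and a trivialization over $\mathcal O_v$. For $g\in Z$, modify this torsor at the $d$ geometric points above $v$ by $g,{}^\tau g,\dots,{}^{\tau^{d-1}}g$. The result differs from its pull-back by $\tau$ only at the first point, where $g$ is replaced by $\kappa g$. This defines a morphism
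$$\iota_x:Z\longrightarrow\mathcal X\otimes_O\bar k,\qquad \iota_x(\eta g)\simeq\iota_{x\eta}(g)\quad\text{for }\eta\in G(K).\tag{3.1}$$
The germ of $\iota_x(g)$ is the tautological modification from $g$ to $\kappa g$, whatever the global datum and whatever $x$. Thus any two such maps lift together to a map $\iota:Z\to\mathcal Y$.

Let $B$ be a strictly henselian local $O[1/t]$-algebra, for instance an algebraically closed field. Let $j_B:\mathcal X^\circ_B\to\mathcal X$ be the natural affine morphism, and put
$$\Psi_{B,s}=Rj_{B*}(\mathcal S\otimes^{L}\mathcal O_E/\lambda^s),\qquad L_B(r)=\Big(\varprojlim_sH^0(Z_r,\iota_x^*\Psi_{B,s})\Big)\otimes_{\mathcal O_E}\overline{\mathbb Q}_\ell.$$

The same definitions apply to $\mathcal Y$ and $\iota$. By Lemma 2.1, smooth base change and passage to the limit, the complex $\Psi_{B,s}$ of $\mathcal Y$ is the pull-back of that of $\mathcal X_1$, and also of that of $\mathcal X_2$. For any two choices of global datum, level $N^v$ and point $x$, we obtain *comparison isomorphisms*
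$$L_B^{\mathcal X_1}(r)\xrightarrow{\ \sim\ }L_B^{\mathcal Y}(r)\xleftarrow{\ \sim\ }L_B^{\mathcal X_2}(r).\tag{3.2}$$

Let $H_B$ be the compactly supported cohomology in degree $0$, with coefficients in $\mathcal S\otimes\overline{\mathbb Q}_\ell$, of the closed fibre of $\mathcal X^\circ_B$. It is defined as a direct limit over quasi-compact open substacks. Since $B$ is strictly henselian, a class in $H_B$ is a class on $\operatorname{Spec}B$ with values in the direct image with proper supports. Forgetting supports and pulling back by $\iota_x$ gives
$$\operatorname{res}:H_B\longrightarrow L_B(r).$$

These constructions are functorial in $B$. They are unchanged if $O$ is replaced by a quotient base through which $O\to B$ factors, because $j_B$ and $\iota_x$ both factor through the corresponding closed substack.

The next lemma is a special case of a finiteness theorem of Rapoport and Zink [RZ], transposed to equal characteristic. We include a proof.

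**Lemma 3.1.** *There is an $r_0$ such that every geometric point of $Z$ lies in $G(K)Z_{r_0}$.*

**Proof.** Let $g\in G(k'((z)))$ represent a point of $Z$, with $k'$ algebraically closed. Put $\Lambda=gk'[[z]]^\nu$ and $\Lambda'=\sum_{j\ge0}\kappa^j\Lambda$. Since $\kappa$ preserves orders of poles and volumes, $\Lambda'$ is a lattice and $\kappa\Lambda'=\Lambda'$.

The images $V_j$ of $\Lambda+\dots+\kappa^j\Lambda$ in $\Lambda'/z\Lambda'$ satisfy $V_{j+1}=V_0+\kappa V_j$. They therefore increase strictly until they fill the space. By Nakayama's lemma $\Lambda'=\Lambda+\dots+\kappa^\nu\Lambda$, so
$$\Lambda\subset\Lambda'\subset z^{-\nu nc}\Lambda.$$
Being stable under $\kappa$, the lattice $\Lambda'$ equals $g_0k'[[z]]^\nu$ for some $g_0\in GL_\nu(K)$. The matrix $y=g_0^{-1}g$ and its inverse have uniformly bounded poles.

The point $g_0^{-1}G=yG$ of the affine variety $GL_\nu/G$ is thus $K$-rational and lies in a fixed compact set. The orbits of $GL_\nu(\mathcal O_K)$ on $(GL_\nu/G)(K)$ are open, since the orbit maps are smooth. Hence $g_0^{-1}\in GL_\nu(\mathcal O_K)\,y_0\eta^{-1}$, with $\eta\in G(K)$ and $y_0$ in a fixed finite subset of $GL_\nu(K)$. Then $\eta^{-1}g\in y_0^{-1}GL_\nu(\mathcal O_K)y$ is uniformly bounded. ∎

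## 4. Nearby cycles over a sector

For an integer $h\ge0$, consider the ring of formal power series in $n$ variables
$$A_h=\bar k[[\,t_1,\ t_2/t_1^h,\ \dots,\ t_n/t_{n-1}^h\,]].$$
It should be pictured as the sector $|t_{i+1}|<|t_i|^h$. These rings increase with $h$. Let $O_h$ be the integral closure of $A_h$ in a fixed algebraic closure of the fraction field of $\bigcup_h A_h$. Then $O_h$ is a base. Its fraction field is algebraically closed, so its local rings are strictly henselian with algebraically closed residue fields.

We use the following facts from Hansen and Scholze [HS, Theorems 1.6, 1.7, 2.2 and Proposition 1.8]. They concern bounded constructible complexes over a finite field of characteristic $\ell$, on a separated scheme $Y$ of finite presentation over a ring $O$.

**(A1)** If $O$ is a valuation ring with algebraically closed fraction field, every complex on the generic fibre extends to a ULA complex on $Y$.

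**(A2)** The categories of constructible complexes and of ULA complexes commute with filtered direct limits of base rings.

**(A3)** Suppose that $O$ is strictly henselian and $\mathcal F$ is ULA. Let $\operatorname{Spec}B$ be a geometric point of $\operatorname{Spec}O$, or the strict localization at such a point, and let $j:Y_B\to Y$. Then $\mathcal F\to Rj_*j^*\mathcal F$ is an isomorphism along the special fibre.

**Lemma 4.1.** *Let $Y$ be affine of finite type over $A_0$, and let $\mathcal F$ be such a complex on $Y[1/t]$. For large $h$, its pull-back to $Y_{O_h}[1/t]$ extends to a ULA complex on $Y_{O_h}$.*

**Proof.** Order $\mathbb Z^n$ lexicographically, starting from the last coordinate. In the Laurent monomial $t^e$, the exponent of the $i$-th variable of $A_h$ is $\sum_{j\ge i}e_jh^{j-i}$. So if $e>0$, then $t^e$ lies in the maximal ideal of $A_h$ for all large $h$.

Let $0\neq u\in A_h$. The ideal generated by the monomials of $u$ is generated by finitely many of them. If $t^e$ is the least of these, then $u$ is $t^e$ times a unit in $A_{h'}$ for large $h'$. Thus $\bigcup A_h$ is a valuation ring, and it becomes a field when the $t_i$ are inverted. It is henselian, being a filtered union of complete local rings.

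It follows that $V=\bigcup O_h$ is a valuation ring whose fraction field $V[1/t]=\bigcup O_h[1/t]$ is algebraically closed. By (A1), the required extension exists over $V$. By (A2), this extension and its identification with $\mathcal F$ descend to some $O_h$. ∎

**Proposition 4.2.** *There is an $h$, depending only on $K,G,m,W$, with the following property. Take $O=O_h$, and let $\mathfrak p$ be a prime of $O[1/t]$ with residue field $k(\mathfrak p)$. For every global datum and all $N^v$, $x$ and $r$, the maps*
$$L_{k(\mathfrak p)}(r)\longleftarrow L_{O_{\mathfrak p}}(r)\longrightarrow L_{\operatorname{Frac}O}(r)$$
*are isomorphisms.*

**Proof.** Call a geometric point of the special fibre of $\mathcal X$ *good* if, for all $\mathfrak p$ and $s$, the maps
$$\Psi_{k(\mathfrak p),s}\longleftarrow\Psi_{O_{\mathfrak p},s}\longrightarrow\Psi_{\operatorname{Frac}O,s}$$
are isomorphisms at that point. By the $\lambda$-adic filtration it is enough to check this for $s=1$. We show that, for suitable $h$, all the points $\iota_x(g)$ are good.

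Fix one global datum, one level and one point $x_0$. Over $A_0$, choose an affine étale chart $Y$ of finite type of the corresponding stack, whose image contains $\iota_{x_0}(Z_{r_0})$. Apply Lemma 4.1 to the direct image of $\mathcal S\otimes^L\mathcal O_E/\lambda$ from the level cover of $Y[1/t]$. By (A3), we get an $h$ for which $\iota_{x_0}(g)$ is good for every $g\in Z_{r_0}$.

Take any other datum, level and point $x$. By §3, the stalks at $\iota_x(g)$ and at $\iota_{x_0}(g)$ both equal the stalks at $\iota(g)\in\mathcal Y$. So $\iota_x(g)$ is good for all $g\in Z_{r_0}$. Since $x$ is arbitrary, (3.1) and Lemma 3.1 extend this to all $g\in Z$. ∎

Let $C\supset\overline K$ be an algebraic closure of $\bar k((\varpi))$, with valuation ring $\mathcal O_C$.

**Lemma 4.3.** *There are $\bar k$-embeddings $\epsilon_i:\mathcal O_C\to O_h$, extending the substitutions $\varpi\mapsto t_i$, with the following property. If $e_1,\dots,e_n$ are $\bar k$-automorphisms of $\mathcal O_C$ with $|e_{i+1}(\varpi)|<|e_i(\varpi)|^h$, then there is a homomorphism $\psi:O_h\to\mathcal O_C$ such that $\psi\epsilon_i=e_i$ for all $i$.*

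**Proof.** For each finite extension $K'=\bar k((u))$ of $\bar k((\varpi))$ in $C$, put
$$A_{K'}=\bar k[[u_1,u_2/u_1^h,\dots,u_n/u_{n-1}^h]],$$
and let $\epsilon_i:\bar k[[u]]\to A_{K'}$ send $u$ to $u_i$. Suppose that $K'\subset K''=\bar k((u'))$ has degree $l$. Then $u$ is $u'^l$ times a unit, so $u_{i+1}/u_i^h$ becomes $(u'_{i+1}/u_i'^h)^l$ times a unit. This substitution defines a homomorphism $A_{K'}\to A_{K''}$ compatible with the $\epsilon_i$. It is finite, and hence injective by dimension. The union of the $A_{K'}$ is a domain integral over $A_h$, and we embed it in $O_h$.

The hypothesis gives $|e_{i+1}(u)|<|e_i(u)|^h$ for every $K'$. So $u_i\mapsto e_i(u)$ defines compatible homomorphisms $A_{K'}\to\mathcal O_C$. Since $C$ is algebraically closed, they extend to a homomorphism $O_h\to C$. Its image is integral over $\mathcal O_C$, hence contained in it. ∎

## 5. Conclusion of the proof of Proposition 1.2

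### The global operator

Let $\mathcal H$ be the cohomology sheaf with compact supports, in degree $0$, of the stack of shtukas of level $N=N^v+mv$ over $(X\smallsetminus N)^I$, with coefficients in $\mathcal S\otimes\overline{\mathbb Q}_\ell$. Its stalks are the spaces $H_B$ of §3. Xue proves [X2, §1] that $\mathcal H$ is constant on
$$\operatorname{Spec}(\overline F\otimes_{\bar k}\cdots\otimes_{\bar k}\overline F).\tag{5.1}$$

For $\mu\in\mathbb Z^I$, write $H_\mu$ and $L_\mu(r)$ for the spaces of §3 with $O=\mathcal O_C$, $B=C$ and $t_i=\varpi^{|k|^{\mu_i}}$. The partial Frobenius isomorphisms (2.3) commute with one another and give isomorphisms $F_\mu:H_\mu\to H_0$.

An element $\theta\in W_K$ acts on $C$, and acts on $\bar k$ by $a\mapsto a^{|k|^{\deg\theta}}$. So $\theta^\flat(a)=\theta(a)^{|k|^{-\deg\theta}}$ defines a $\bar k$-automorphism of $C$ that preserves $\mathcal O_C$. For $\theta\in W_K^I$, the $\theta_i^\flat$ define a $C$-point of (5.1). Write $\zeta[\theta]\in H_{-\deg\theta}$ for the value at this point of a section $\zeta$ of $\mathcal H$ over (5.1).

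The group $W_K^I$ acts on these sections by pull-back along $\bigotimes\theta_i^\flat$, followed by partial Frobenius ([L, §8], [X2, §1.2]). That is,
$$(\theta\zeta)[1]=F_{-\deg\theta}(\zeta[\theta]).\tag{5.2}$$
We transport this action to $H_0$ by $\zeta\mapsto\zeta[1]$.

When all the legs coincide, fusion turns $w$ and $\xi$ into morphisms $\mathcal S_{\mathbf 1}\to\mathcal S\to\mathcal S_{\mathbf 1}$. Here $\mathcal S_{\mathbf 1}$ is the constant sheaf on the locus where $\phi$ is an isomorphism. Write $H_\emptyset$ and $L_\emptyset(r)$ for $H_0$ and $L_0(r)$ with $\mathcal S$ replaced by $\mathcal S_{\mathbf 1}$. Then $H_\emptyset$ is the space of compactly supported functions of level $N$ on $[G]$, and by definition
$$S_{I,f,\gamma}:\ H_\emptyset\xrightarrow{\ w\ }H_0\xrightarrow{\ \gamma\ }H_0\xrightarrow{\ \xi\ }H_\emptyset.$$

Take $h$ as in Proposition 4.2. Choose $\mu\in\mathbb Z^I$ such that $|k|^{\mu_{i+1}-\mu_i}>h$ for all $i<n$, and such that $\mu'=\mu-\deg\gamma$ satisfies the same inequalities. Choose $\theta\in W_K^I$ of degree $-\mu$. Let $T:H_\mu\to H_{\mu'}$ send $\zeta[\theta]$ to $\zeta[\gamma\theta]$. Applying (5.2) to $\theta$ and to $\gamma\theta$ gives
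$$S_{I,f,\gamma}=\xi\circ F_{\mu'}\circ T\circ F_\mu^{-1}\circ w.\tag{5.3}$$

### Locality of the factors

**Definition 5.1.** Let $\alpha,\beta\in\mathbb Z^I\cup\{\emptyset\}$, and suppose given a linear map $H_\alpha\to H_\beta$ for every global datum and level $N^v$. This family is *local of radius $e$* if, for all $x$ and $r$, there are linear maps making the square
$$\begin{array}{ccc}H_\alpha&\longrightarrow&H_\beta\\ {\scriptstyle\operatorname{res}}\downarrow&&\downarrow{\scriptstyle\operatorname{res}}\\ L_\alpha(r+e)&\longrightarrow&L_\beta(r)\end{array}$$
commute, and if these lower maps commute with all the comparison isomorphisms (3.2).

A composite of local families is local, and the radii add. The maps $w$ and $\xi$ are local of radius $0$, because they come from morphisms of complexes on the local Hecke stack.

**Lemma 5.2.** *The maps $F_\mu$ and $F_\mu^{-1}$ are local of radius $c\sum|\mu_i|$.*

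**Proof.** It suffices to treat a single diagram (2.2). Put
$$Z'=\{(g,g'):\operatorname{dist}(g,g')\le c,\ \operatorname{dist}(g',\kappa g)\le(n-1)c\},$$
with maps $a(g,g')=g$ and $b(g,g')=g'$ to $Z$. Up to nilpotents, $Z'$ is the pull-back of $a:\mathcal X'\to\mathcal X(t)$ by $\iota_x$.

The $d$ steps of $\mathrm{Fr}$ successively replace ${}^{\tau^j}g$ by ${}^{\tau^j}g'$, for $0\le j<d$. So $\mathrm{Fr}$ sends $(g,g')$ to the shtuka $\iota_x(g')$, factored through $\kappa g$. The diagram $Z\leftarrow Z'\to Z$ therefore maps to (2.2), and likewise to its analogue for $\mathcal Y$. The map $(g,g')\mapsto(g',\kappa g)$ is a universal homeomorphism from $Z'$ onto the pull-back of $\mathcal X''$. Hence the square for $b$ is also cartesian up to a universal homeomorphism.

For a quasi-compact closed subscheme $D\subset Z'$, define $L'(D)$ as in §3, using $\mathcal X'$ and $\mathcal S'$. By (2.3) and proper base change, $a^*$ identifies the space $L(r)$ for the legs $t$ with $L'(a^{-1}Z_r)$, and $b^*$ identifies the one for $t'$ with $L'(b^{-1}Z_r)$. The triangle inequality gives $a^{-1}Z_r\subset b^{-1}Z_{r+c}$. The required map is
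$$L_{t'}(r+c)\xrightarrow{\ b^*\ }L'(b^{-1}Z_{r+c})\longrightarrow L'(a^{-1}Z_r)\xrightarrow{(a^*)^{-1}}L_t(r).$$
Each arrow is a pull-back or the inverse of one. These pull-backs commute with $\operatorname{res}$, and they commute with (3.2) by the last paragraph of §2. For the inverse map, exchange $a$ and $b$. ∎

**Lemma 5.3.** *The map $T$ is local of radius $0$.*

**Proof.** Let $O=O_h$. By Lemma 4.3, choose $\psi,\psi':O\to\mathcal O_C$ with $\psi\epsilon_i=\theta_i^\flat$ and $\psi'\epsilon_i=(\gamma_i\theta_i)^\flat$. These choices involve no global datum. The two maps are surjective; let $\mathfrak p$ and $\mathfrak p'$ be their kernels. They identify $k(\mathfrak p)$ and $k(\mathfrak p')$ with $C$. The spaces $H$ and $L(r)$ of these two fields become those of index $\mu$ and $\mu'$.

The $\epsilon_i$ map $\operatorname{Spec}O[1/t]$ to the scheme (5.1), so $\mathcal H$ is constant on it. A section $\zeta$ has the value $\zeta[\theta]$ at $\mathfrak p$ and $\zeta[\gamma\theta]$ at $\mathfrak p'$. Hence $T$ is the chain of isomorphisms
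$$H_{k(\mathfrak p)}\longleftarrow H_{O_{\mathfrak p}}\longrightarrow H_{\operatorname{Frac}O}\longleftarrow H_{O_{\mathfrak p'}}\longrightarrow H_{k(\mathfrak p')}.$$
By Proposition 4.2, the same chain with $L(r)$ in place of $H$ also consists of isomorphisms. Its arrows commute with $\operatorname{res}$ and with (3.2), by functoriality in $B$. ∎

### The convolution formula

By (5.3) and the two lemmas, $S_{I,f,\gamma}$ is local of radius
$$e=c\sum_i(|\mu_i|+|\mu_i'|).$$
It remains to describe $L_\emptyset(r)$.

The locus in $\mathcal X$ where $\phi$ is an isomorphism is the constant stack $\mathrm{Bun}_{G,N^v}(\mathbb F_q)$ over $\mathcal O_C$. Over this locus the level cover extends to the finite étale cover $\mathrm{Bun}_{G,N}(\mathbb F_q)$. So for $\mathcal S_{\mathbf 1}$, the complex $\Psi_{C,s}$ is the sheaf of functions on the fibres of this cover.

The inverse image of the locus in $Z$ is $\{g=\kappa g\}=G(K)/G(\mathcal O_K)$, and the cover pulls back to $G(K)/U_m$. Therefore $L_\emptyset(r)$ is the space of functions on the finite set
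$$\Omega_r=\{g\in G(K)/U_m:\operatorname{dist}(1,g)\le r\},$$
and $\operatorname{res}\Phi$ is the function $g\mapsto\Phi(xg)$. The comparison isomorphisms transport level structures by the isomorphism of germs, which is the identity along $\iota$. So they are the identity on these functions.

Compose the map $L_\emptyset(e)\to L_\emptyset(0)$ of Definition 5.1 with evaluation at $1$. This gives a linear form on the functions on $\Omega_e$, which is the same for every global datum, every $N^v$ and every $x$. If $\mathfrak z(g)$ denote its coefficients, then
$$(S_{I,f,\gamma}\Phi)(x)=\sum_{g\in\Omega_e}\mathfrak z(g)\,\Phi(xg).$$
The radius $e$ depends on $\gamma$ only through $\deg\gamma$. This proves Proposition 1.2, and hence Theorems 1.1 and 0.1. ∎

## 6. A remark on non-split groups

Theorem 0.1 is stated for split groups, as in [GL]. Its extension to all reductive groups is treated in the last section of [GL] and in [LH1], and is not reproved here.

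Sections 2–5 use little about the integral model at $v$: its smoothness, a linear embedding, and the properness of bounded Grassmannians. The Satake complexes enter only after the $t_i$ are inverted. One therefore expects the proof of Proposition 1.2 to carry over with a parahoric model. Assertion c) would also require (G2) for non-split groups, which [X1] does not cover.

## References

[AH] E. Arasteh Rad, U. Hartl, *Local $\mathbb P$-shtukas and their relation to global $\mathfrak G$-shtukas*, Münster J. Math. 7 (2014).

[BHKT] G. Böckle, M. Harris, C. Khare, J. Thorne, *$\widehat G$-local systems on smooth projective curves are potentially automorphic*, Acta Math. 223 (2019).

[EX] A. Eteve, C. Xue, *Nearby cycles commute with proper direct image on stacks of shtukas*, arXiv:2409.16474.

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, Astérisque 466 (2026).

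[GL] A. Genestier, V. Lafforgue, *Chtoucas restreints pour les groupes réductifs et paramétrisation de Langlands locale*, arXiv:1709.00978.

[GR] B. Gross, M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. 154 (2010).

[HS] D. Hansen, P. Scholze, *Relative perversity*, Comm. Amer. Math. Soc. 3 (2023); arXiv:2109.06766.

[L] V. Lafforgue, *Chtoucas pour les groupes réductifs et paramétrisation de Langlands globale*, J. Amer. Math. Soc. 31 (2018).

[LH1] S. D. Li-Huerta, *Local-global compatibility over function fields*, arXiv:2301.09711.

[LH2] S. D. Li-Huerta, *Courbes et fibrés vectoriels en théorie de Hodge $z$-adique globale*, arXiv:2602.04978.

[LL] L. Lafforgue, *Chtoucas de Drinfeld et correspondance de Langlands*, Invent. Math. 147 (2002).

[LRS] G. Laumon, M. Rapoport, U. Stuhler, *$\mathcal D$-elliptic sheaves and the Langlands correspondence*, Invent. Math. 113 (1993).

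[O] F. Orgogozo, *Modifications et cycles proches sur une base générale*, Int. Math. Res. Not. (2006).

[RZ] M. Rapoport, Th. Zink, *A finiteness theorem in the Bruhat–Tits building: an application of Landvogt's embedding theorem*, Indag. Math. 10 (1999).

[V] Y. Varshavsky, *Moduli spaces of principal $F$-bundles*, Selecta Math. 10 (2004).

[X1] C. Xue, *Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications*, Épijournal Géom. Algébrique 4 (2020), article 6.

[X2] C. Xue, *Smoothness of cohomology sheaves of stacks of shtukas*, arXiv:2012.12833.
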